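# Quantum Cloning with Nonlocal Assistance: Rigidity and the Exact Cost in Quantum Communication

Claude

*Autonomous unpublished manuscript*

**Abstract.** A state drawn from a set with orthogonal pairs can sometimes be cloned with the help of a supplementary state that is insufficient by itself. It is known that the process may need quantum communication when the two states are held by separated parties. We show that for every irreducible set, supplementary states with no surplus information allow cloning by classical communication, or even by PPT operations, only if they are already copies. For $d$-dimensional originals, we prove that the worst-case cost is entanglement of Schmidt rank exactly $d$, so teleporting the original is optimal. For even $d\ge4$, any smaller rank can make the success probability zero on every input. For an explicit set of $m$-qubit states, the best fidelity with $q\le m$ qubits of communication is $\Theta(2^{q-m}+2^{-m/2})$. We also find a qubit catalyst of information that requires two EPR pairs, answering a question of Azuma, Koashi, and Imoto.

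---

The no-cloning theorem forbids copying a state drawn from a set $S=\{|\psi_i\rangle\}$ of nonorthogonal pure states [1]. Jozsa asked what supplementary states $\hat\rho_i$ would lift this prohibition [2]. For a pair-wise nonorthogonal (PNO) set, his answer is the stronger no-cloning theorem,

$$
|\psi_i\rangle\otimes\hat\rho_i\xrightarrow{\rm CPTP}|\psi_i\rangle|\psi_i\rangle
\quad\Longrightarrow\quad
\hat\rho_i\xrightarrow{\rm CPTP}|\psi_i\rangle ,
\tag{1}
$$

where CPTP denotes a deterministic quantum operation. The original contributes nothing to the copy.

Implication (1) fails when $S$ contains orthogonal pairs. Call a set irreducible if it cannot be split into two nonempty, mutually orthogonal parts. Azuma, Koashi, Katsura, and Imoto gave the original to Alice and the supplementary state to Bob [3]. They proved that every irreducible non-PNO set has supplementary states that permit cloning, but not by local operations and classical communication (LOCC). Their proof reduces to three states, with a qubit on Bob's side. Azuma, Koashi, and Imoto later showed that the simplest example needs one EPR pair if each party must end with a copy [4]. They called the phenomenon quantum catalysis of information. They asked which states exhibit it, and whether a qubit catalyst can require two EPR pairs. For probabilistic cloning of PNO sets, a gap between quantum and one-way classical communication was found in Ref. [5].

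In this paper, we show that the need for quantum communication can be as large as the original itself, and that accepting failure does not reduce it. The simplest example uses two qubits on each side. Alice holds a uniform superposition of one, two, or all four basis states, which gives eleven possibilities. Bob holds the same superposition, shifted by bit flips so that it contains $|00\rangle$. Two controlled-NOT gates clone all eleven states with certainty. Yet LOCC, even with any entangled state of Schmidt rank three, has success probability zero on each of them. We first classify the minimal supplementary states that allow cloning without quantum communication, which strengthens the theorem of Ref. [3] for every set. We then determine the worst-case cost in every dimension, and show that it survives large errors.

Throughout, $S$ is a finite set in $\mathbb C^d$, and Bob's supplementary states $|\phi_i\rangle$ are pure. We write

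$$
\Psi_{ij}:=\langle\psi_i|\psi_j\rangle,\qquad \Phi_{ij}:=\langle\phi_i|\phi_j\rangle .
$$

As in Ref. [3], the copies may end up anywhere, provided their location is announced. A *protocol* is thus a family of Kraus operators $M_\mu$ with $\sum_\mu M_\mu^\dagger M_\mu=1$ and output space $\mathbb C^d\otimes\mathbb C^d$. Each $M_\mu$ has a label $t\in\{0,1,2\}$, the number of output registers on Alice's side. The protocol clones *deterministically* if

$$
M_\mu|\psi_i\rangle|\phi_i\rangle=z_{\mu i}|\psi_i\rangle|\psi_i\rangle
\tag{2}
$$

for all $\mu$ and $i$, with scalars $z_{\mu i}$. A *probabilistic* protocol may also announce failure, and Eq. (2) is required only of the other outcomes. For an approximate protocol we use the fidelity

$$
F_i:=\sum_\mu|\langle\psi_i|\langle\psi_i|M_\mu|\psi_i\rangle|\phi_i\rangle|^2 .
$$

We say that a protocol has *rank* $K$ if every $M_\mu$ has the form $\sum_{p=1}^K A_p\otimes B_p$, where $A_p$ maps Alice's input to her output and $B_p$ does the same for Bob. This covers LOCC assisted by a state of Schmidt rank $K$. By teleportation [6], it also covers $q$ qubits of two-way communication with unlimited classical communication, for $K=2^q$.

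Let $\mathcal E_t$ be the completely positive map formed by the outcomes with label $t$, and let $\Gamma$ be transposition on Bob's side. A protocol is *PPT* if each $\Gamma\mathcal E_t\Gamma$ is completely positive [7]. Every rank-one protocol, and hence every LOCC protocol, is PPT.

Suppose that some protocol clones deterministically. The vectors $|e_i\rangle:=\sum_\mu z_{\mu i}|\mu\rangle$ are normalized, and Eq. (2) gives

$$
\Psi_{ij}\Phi_{ij}=\Psi_{ij}^2\langle e_i|e_j\rangle .
\tag{3}
$$

Hence $|\Phi_{ij}|\le|\Psi_{ij}|$ for every nonorthogonal pair of originals. We call the supplementary states *minimal* if they permit cloning and equality holds for all such pairs. They then distinguish these pairs no better than they must. If $S$ is irreducible, minimality makes all the $|e_i\rangle$ parallel. Absorbing phases into $|\phi_i\rangle$, we may and shall assume

$$
\Phi_{ij}=\Psi_{ij}\quad\text{whenever }\Psi_{ij}\ne0 .
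\tag{4}
$$

Conversely, Eq. (4) is equivalent to the existence of an isometry $U$ with $U|\psi_i\rangle|\phi_i\rangle=|\psi_i\rangle|\psi_i\rangle$ on the span $\mathcal H_{\rm in}$ of the inputs. The inputs then form an irreducible set. We use the following case of the theory of disturbance-free operations [8], as did Refs. [3,4].

*Lemma 1* — Let $\{|x_i\rangle\}$ be an irreducible set of states, and $U$ an isometry on its span. If $\sum_\mu M_\mu^\dagger M_\mu=1$ and $M_\mu|x_i\rangle=z_{\mu i}U|x_i\rangle$, then $z_{\mu i}$ does not depend on $i$. Thus $M_\mu=z_\mu U$ on the span.

*Proof.* With $|e_i\rangle$ as above, $\langle x_i|x_j\rangle=\langle x_i|x_j\rangle\langle e_i|e_j\rangle$. So $|e_i\rangle=|e_j\rangle$ for every nonorthogonal pair, and irreducibility extends this to all pairs. ∎

Equation (4) places no direct condition on $\Phi_{ij}$ when $\Psi_{ij}=0$. Our first theorem says that every use of this freedom requires quantum interaction.

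*Theorem 1* — Let $S$ be irreducible and the supplementary states minimal. The following are equivalent:

(i) a PPT protocol clones deterministically;

(ii) an LOCC protocol clones deterministically;

(iii) $\Phi_{ij}=\Psi_{ij}$ for all $i,j$, so that Bob obtains $|\psi_i\rangle$ from $|\phi_i\rangle$ by a local isometry.

*Proof.* Clearly (iii) implies (ii), and (ii) implies (i). If $S$ is PNO, (iii) is Eq. (4). So assume (i), with $S$ not PNO.

Put $|\alpha_i^t\rangle:=|\psi_i\rangle^{\otimes t}$ for Alice's output and $|\beta_i^t\rangle:=|\psi_i\rangle^{\otimes(2-t)}$ for Bob's. Let $V_t$ be a Stinespring dilation of $\mathcal E_t$, so that $\bigoplus_tV_t$ is an isometry. By Lemma 1,

$$
V_t|\psi_i\rangle|\phi_i\rangle=|\alpha_i^t\rangle|\beta_i^t\rangle|e^t\rangle ,
\tag{5}
$$

where $|e^t\rangle$ is independent of $i$. The probabilities $\gamma_t:=\|e^t\|^2$ sum to one.

The first step is to find the output for a mismatched input $|\psi_i\rangle|\phi_j\rangle$. The maps $\Gamma\mathcal E_t\Gamma$ also form a protocol. Their dilations $V_t'$ satisfy

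$$
V'_t|\psi_i\rangle|\bar\phi_i\rangle=|\alpha_i^t\rangle|\bar\beta_i^t\rangle|f_i^t\rangle,
\qquad \|f_i^t\|^2=\gamma_t ,
$$

where a bar denotes complex conjugation. For a nonorthogonal pair, taking inner products and using Eq. (4) gives

$$
|\Psi_{ij}|^2=\sum_t\Psi_{ij}^t\,\bar\Psi_{ij}^{\,2-t}\langle f_i^t|f_j^t\rangle .
$$

This forces $|\langle f_i^t|f_j^t\rangle|=\gamma_t$ for each $t$. By irreducibility, the same holds for all pairs $i,j$. Applying $\Gamma\mathcal E_t\Gamma$ to $|\psi_i\bar\phi_i\rangle\langle\psi_j\bar\phi_j|$ and undoing the transposition, we obtain

$$
\mathcal E_t\big(|\psi_i\phi_j\rangle\langle\psi_j\phi_i|\big)
=\langle f_j^t|f_i^t\rangle\,|\alpha_i^t\beta_j^t\rangle\langle\alpha_j^t\beta_i^t| .
\tag{6}
$$

Define the environment vectors $|g_{ij}^t\rangle:=\langle\alpha_i^t\beta_j^t|V_t|\psi_i\phi_j\rangle$. They obey $\sum_t\|g_{ij}^t\|^2\le1$, and Eq. (6) gives $|\langle g_{ji}^t|g_{ij}^t\rangle|=\gamma_t$. Therefore

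$$
1=\sum_t\gamma_t\le\sum_t\|g_{ij}^t\|\,\|g_{ji}^t\|
\le\frac12\sum_t\big(\|g_{ij}^t\|^2+\|g_{ji}^t\|^2\big)\le1 .
$$

Equality throughout implies $\|g_{ij}^t\|^2=\gamma_t$. These components exhaust the norm of the output, so

$$
V_t|\psi_i\rangle|\phi_j\rangle=|\alpha_i^t\rangle|\beta_j^t\rangle|g_{ij}^t\rangle .
$$

Take the inner product with Eq. (5) for the index $k$, and sum over $t$. For all $i,j,k$, we get

$$
\Psi_{ki}\Phi_{kj}=\Psi_{kj}^2\,u_{ij}^0+\Psi_{ki}\Psi_{kj}\,u_{ij}^1+\Psi_{ki}^2\,u_{ij}^2 .
\tag{7}
$$

Here $u_{ij}^t:=\langle e^t|g_{ij}^t\rangle$ satisfies $|u_{ij}^t|\le\gamma_t$ and does not depend on $k$.

Next we locate the copies. Join an orthogonal pair by a shortest chain of states in which neighbors are nonorthogonal. As in Ref. [3], its first three members can be labeled so that

$$
\Psi_{12}=0,\qquad 0<|\Psi_{31}|\le|\Psi_{32}| .
\tag{8}
$$

Also $|\Psi_{31}|<1$, since $|\Psi_{31}|^2+|\Psi_{32}|^2\le1$. Equation (7) with $(i,j,k)=(1,2,2)$ gives $u_{12}^0=0$. With $(1,2,3)$ it then gives

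$$
1=u_{12}^1+(\Psi_{31}/\Psi_{32})\,u_{12}^2 .
$$

Hence $\gamma_1+\gamma_2\ge1$, so $\gamma_0=0$. With $(1,3,3)$ it now gives $1=u_{13}^1+\Psi_{31}u_{13}^2$, so $\gamma_2=0$.

Finally, setting $k=i$ in Eq. (7) yields $\Phi_{ij}=\Psi_{ij}u_{ij}^1$. Thus $\Phi_{ij}$ vanishes whenever $\Psi_{ij}$ does. Together with Eq. (4), this proves (iii). ∎

Theorem 1 contains the theorem of Ref. [3]. In any irreducible non-PNO set, choose a triple as in Eq. (8), with phases making $\Psi_{31}$ and $\Psi_{32}$ positive. Take

$$
|\phi_3\rangle=|0\rangle,\qquad
|\phi_i\rangle=\Psi_{3i}|0\rangle+\sqrt{1-\Psi_{3i}^2}\,|1\rangle\quad(i=1,2).
$$

Give the remaining originals orthonormal flags outside this qubit. These are, up to a change of basis, the supplementary states of Ref. [3], and they permit cloning. On the triple they are minimal and have $\Phi_{12}>0$, so no PPT protocol clones deterministically. The set of PPT protocols is compact. Hence there is an $\epsilon>0$ such that every one of them has $\min_iF_i\le1-\epsilon$.

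We now ask how much quantum communication may be needed. Rank $d$ always suffices, since Alice can teleport her state and let Bob make both copies. This cannot be improved.

*Theorem 2* — For every $d\ge2$, there is an irreducible set in $\mathbb C^d$ with minimal supplementary states such that no protocol of rank $K<d$ clones deterministically. If $d\ge4$ is even, every probabilistic protocol of rank $K<d$ has success probability zero on every member of this set.

*Proof.* Let $D$ be the even number among $d$ and $d+1$. Take a symmetric Latin square $c(j,k)$ of order $D$, with indices and symbols in $\{0,\dots,D-1\}$ and with $c(j,j)=0$ [9]. Define a unitary on $\mathbb C^D\otimes\mathbb C^D$ by

$$
U|j\rangle|c(j,k)\rangle=|j\rangle|k\rangle .
\tag{9}
$$

For a nonempty set $C$, write $|C\rangle:=|C|^{-1/2}\sum_{j\in C}|j\rangle$. Call $C\subseteq\{0,\dots,d-1\}$ *closed* if $c(C):=\{c(j,k):j,k\in C\}$ has exactly $|C|$ elements. Each row of the subsquare $C\times C$ then runs through $c(C)$, so

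$$
U|C\rangle|c(C)\rangle=|C\rangle|C\rangle .
\tag{10}
$$

Let the originals be the states $|C\rangle$ with $C$ closed, and let the supplementary states be $|c(C)\rangle$. All singletons and pairs are closed, so the set is irreducible. By Eq. (10), the supplementary states are minimal.

The vectors $|C\rangle|C\rangle$ with $|C|\le2$ form a basis of the symmetric subspace of $\mathbb C^d\otimes\mathbb C^d$. Hence $\mathcal H_{\rm in}$ is spanned by

$$
|j\rangle|0\rangle,\qquad (|j\rangle+|k\rangle)|c(j,k)\rangle\qquad(j,k<d,\ j\ne k).
\tag{11}
$$

Let $|+\rangle:=d^{-1/2}\sum_{j<d}|j\rangle$. Consider an operator $M=\sum_{p=1}^KA_p\otimes B_p$ with $K<d$ that equals $zU$ on $\mathcal H_{\rm in}$. We examine each location of the copies.

If $t=1$, then $M|+\rangle|0\rangle$ has Schmidt rank at most $K$. It also equals $z\,d^{-1/2}\sum_j|j\rangle|j\rangle$, so $z=0$.

If $t=0$, the $A_p$ are linear functionals on $\mathbb C^d$. They have a common null vector $|a\rangle\ne0$. Then $M$ annihilates $|a\rangle|0\rangle\in\mathcal H_{\rm in}$, so $z=0$.

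If $t=2$ and $d$ is even, the $B_p$ have a common null vector $|b\rangle\neq0$ in $\mathbb C^d$. For each symbol $y\ne0$, the pairs with $c(j,k)=y$ partition $\{0,\dots,d-1\}$. Thus Eq. (11) gives $|+\rangle|y\rangle\in\mathcal H_{\rm in}$ for every $y$. Then $M$ annihilates $|+\rangle|b\rangle\in\mathcal H_{\rm in}$, and again $z=0$.

With Lemma 1, this proves the deterministic claim for even $d$.

For odd $d$, a deterministic protocol of rank $K<d$ has $t=2$ whenever $z_\mu\ne0$. For each of the $d$ nonzero symbols $y$, the pairs with $c(j,k)=y$ now cover all indices but one. Let $|+_y\rangle$ be the uniform superposition of the covered indices, and let $|+_0\rangle:=|+\rangle$. Then $|+_y\rangle|y\rangle\in\mathcal H_{\rm in}$. With a reference system $B''$ held by Bob, set

$$
|\Xi\rangle:=\frac1{\sqrt{d+1}}\sum_{y=0}^d|+_y\rangle_A|y\rangle_B|y\rangle_{B''} .
$$

Let $|\Xi_0\rangle$ be the normalized projection of $|\Xi\rangle$ onto $|+\rangle_A$. It is a product state between Alice and Bob. Since $|\langle+|+_y\rangle|^2=(d-1)/d$ for $y\neq0$, we have $|\langle\Xi_0|\Xi\rangle|^2=d/(d+1)$.

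For $t=2$, the output $U|\Xi\rangle$ is maximally entangled with Schmidt rank $d+1$, whereas $M_\mu|\Xi_0\rangle$ has Schmidt rank at most $K$. Using $M_\mu|\Xi\rangle=z_\mu U|\Xi\rangle$, we find

$$
|\langle\Xi_0|\Xi\rangle|
=\Big|\sum_\mu z_\mu\langle\Xi_0|M_\mu^\dagger U|\Xi\rangle\Big|
\le\sqrt{\frac K{d+1}}\sum_\mu|z_\mu|\,\|M_\mu\Xi_0\|
\le\sqrt{\frac K{d+1}} .
$$

Hence $K\ge d$, a contradiction.

It remains to treat probabilistic protocols for even $d\ge4$. The full index set is then closed, and

$$
d\,|+\rangle|+\rangle=2\sum_{|C|=2}|C\rangle|C\rangle-(d-2)\sum_{|C|=1}|C\rangle|C\rangle .
\tag{12}
$$

Let $M$ be a Kraus operator that announces success. By Eq. (2), every vector $|C\rangle|C\rangle$ in Eq. (12), including $|+\rangle|+\rangle$, is an eigenvector of $MU^\dagger$. Those on the right are linearly independent and have nonzero coefficients. All the eigenvalues must therefore coincide, which means $M=zU$ on $\mathcal H_{\rm in}$. The three cases above give $z=0$. ∎

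A few remarks place this construction. Testing a cloner on superpositions of its inputs is the method of Refs. [3,4]. The comparison of Schmidt ranks is standard for nonlocal unitaries [10], and linear dependence is a familiar obstruction to probabilistic cloning [11]. The Latin square makes these obstructions hold at full strength for all three locations at once.

For $d=2^m$, we may take $c(j,k)=j+k$ on $\mathbb F_2^m$. The closed sets are then the cosets $x+L$ of linear subspaces $L$, and Eq. (10) becomes

$$
|x+L\rangle_A|L\rangle_B\longrightarrow|x+L\rangle_A|x+L\rangle_B .
\tag{13}
$$

Here $U$ consists of $m$ parallel controlled-NOT gates, the circuit of Steane's syndrome extraction [12]. Neither party is told $L$. The case $m=1$ is the simplest example of Ref. [3], and $m=2$ is our eleven-state example.

Theorem 2 concerns perfect copies. Its proof does not directly extend to imperfect ones, because small errors on the inputs can add up in a superposition. For Eq. (13), the cost nevertheless persists down to exponentially small fidelity.

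*Theorem 3* — Let $d=2^m$ and $1\le K\le d$. For the task (13), let $F(K)$ be the largest value of $\min_iF_i$ over protocols of rank $K$. There is a universal constant $c_0$ such that

$$
\max\Big\{\frac Kd,\frac1{\sqrt d}\Big\}\le F(K)\le\frac{4K}d+\frac{c_0}{\sqrt d} .
\tag{14}
$$

The upper bound holds even for the average fidelity over cosets of dimension $\lfloor m/2\rfloor$. Fidelity $K/d$ is attainable for every set in $\mathbb C^d$ whose supplementary states permit cloning.

*Proof.* We begin with the lower bounds. Let $Q_j$ project onto $|j\rangle,\dots,|j+K-1\rangle$, with indices modulo $d$. Alice measures with Kraus operators $Q_j/\sqrt K$ and teleports the resulting $K$-dimensional state. Bob receives the original with fidelity $\sum_j\langle\psi_i|Q_j|\psi_i\rangle^2/K\ge K/d$. He then runs the exact cloner, which cannot decrease the fidelity.

For a coset $C$, there are also two LOCC strategies. Alice can measure in the standard basis and have Bob shift his state by the outcome, giving fidelity $1/|C|$. Alternatively, Bob can apply a uniformly random shift, giving $|C|/d$. An equal mixture achieves at least $d^{-1/2}$.

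For the upper bound, put $\ell:=\lfloor m/2\rfloor$ and $s:=2^\ell$, so that $d/2\le s^2\le d$. Let $h:\mathbb F_2^\ell\to\mathbb F_2^m$ be a uniformly random affine map, and set $|h\rangle:=s^{-1/2}\sum_a|h(a)\rangle$. With probability at least $1-s/d$, the map is injective. Conditioned on this, $|h\rangle$ is the state of a uniformly random coset of dimension $\ell$. Define

$$
N_\mu:=M_\mu U^\dagger,\qquad f_\mu(h):=\langle h|\langle h|N_\mu|h\rangle|h\rangle .
$$

Then $\sum_\mu\|N_\mu\|_2^2=d^2$ in the Hilbert–Schmidt norm. The average fidelity $\bar F$ obeys

$$
(1-s/d)\,\bar F\le\sum_\mu\mathbb E|f_\mu|^2
=\sum_\mu\operatorname{Var}f_\mu+\sum_\mu|\mathbb Ef_\mu|^2 .
\tag{15}
$$

To estimate the two sums, write $N[\mathbf u]:=\langle u_1u_2|N|u_3u_4\rangle$ and expand

$$
f_\mu=s^{-2}\sum_{\mathbf a}N_\mu[h(\mathbf a)] .
\tag{16}
$$

Here $\mathbf a=(a_1,\dots,a_4)$ runs over quadruples in $\mathbb F_2^\ell$, and $h$ acts entrywise. We regard $h$ as a uniformly random linear map applied to the lifted vectors $\hat a:=(1,a)\in\mathbb F_2^{\ell+1}$.

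The *type* of $\mathbf a$ is its space of relations,

$$
R:=\Big\{\rho\in\mathbb F_2^4:\sum_i\rho_i\hat a_i=0\Big\}.
$$

It is one of the 16 subspaces of the even-weight vectors. Put $r:=4-\dim R$. A quadruple of type $R$ is determined by $r$ of its entries, in positions depending only on $R$. So there are $n_R\le s^r$ such quadruples. For each of them, $h(\mathbf a)$ is uniform on the $d^r$ quadruples $\mathbf u$ that satisfy the relations in $R$. In particular,

$$
\mathbb E|N_\mu[h(\mathbf a)]|^2\le d^{-r}\|N_\mu\|_2^2 .
\tag{17}
$$

First consider the variance. The variables $h(\mathbf a)$ and $h(\mathbf a')$ are independent unless the spans of the lifted quadruples meet in a nonzero vector. Fix $\mathbf a$, and let $\mathbf a'$ have the same type. For the spans to meet, one of at most 15 nonempty sums of the $r$ determining lifts of $\mathbf a'$ must equal one of at most 16 given vectors. This leaves at most $240s^{r-1}$ choices of $\mathbf a'$.

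By Eq. (17) and the Cauchy–Schwarz inequality, the type-$R$ part of Eq. (16) has variance at most

$$
s^{-4}\cdot s^r\cdot240s^{r-1}\cdot d^{-r}\|N_\mu\|_2^2\le240\,s^{-5}\|N_\mu\|_2^2 .
$$

Adding the standard deviations of the 16 parts gives

$$
\sum_\mu\operatorname{Var}f_\mu\le16^2\cdot240\,\frac{d^2}{s^5}=O(d^{-1/2}).
\tag{18}
$$

Next consider the mean. Let $X_R$ be the $d^2\times d^2$ matrix with entry 1 at each $\mathbf u$ satisfying $R$, and 0 elsewhere. Then

$$
\mathbb Ef_\mu=\sum_R s^{-2}n_Rd^{-r}\operatorname{Tr}(X_R^TN_\mu).
$$

Two types, spanned by $\{1010,0101\}$ and by $\{1001,0110\}$, give the identity and the swap $\Sigma$. Each has $n_R=s(s-1)$.

Every other $X_R$ has rank at most $d$. If $R$ contains $1100$ or $0011$, at most $d$ rows or columns are nonzero. If it contains neither and is not one of the two types above, then $\dim R\le1$. The rows then depend on $(u_1,u_2)$ through a single linear combination, so at most $d$ of them are distinct.

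These 14 matrices therefore have trace norm $\|X_R\|_1\le\sqrt d\,\|X_R\|_2=d^{(r+1)/2}$. With its coefficient, each contributes trace norm at most $s^{-2}\sqrt d\,(s/\sqrt d)^r\le2/\sqrt d$. Hence

$$
\mathbb Ef_\mu=\kappa\operatorname{Tr}[(1+\Sigma)N_\mu]+\operatorname{Tr}(YN_\mu),
\qquad 0\le\kappa\le d^{-2},\quad\|Y\|_1\le\frac{28}{\sqrt d}.
\tag{19}
$$

A singular value decomposition of $Y$, together with $\sum_\mu N_\mu^\dagger N_\mu=1$, gives

$$
\Big(\sum_\mu|\operatorname{Tr}(YN_\mu)|^2\Big)^{1/2}\le\|Y\|_1 .
\tag{20}
$$

The first trace in Eq. (19) is $\operatorname{Tr}(U^\dagger M_\mu)+\operatorname{Tr}[(\Sigma U)^\dagger M_\mu]$. We claim that for every $t$, the operator Schmidt coefficients of $U$ and $\Sigma U$ between Alice and Bob are at most $\sqrt d$. For $t=0$ or $2$, one party has only a $d$-dimensional input, and unitarity makes all the coefficients equal to $\sqrt d$. For $t=1$, we have

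$$
U=\sum_u|u\rangle\langle u|\otimes\sum_y|u+y\rangle\langle y|,\qquad
\Sigma U=\sum_{u,y}|u+y\rangle\langle u|\otimes|u\rangle\langle y| .
$$

These are operator Schmidt decompositions with coefficients $\sqrt d$ and 1, respectively, which proves the claim.

Since $M_\mu$ has at most $K$ nonzero operator Schmidt coefficients, they sum to at most $\sqrt K\|M_\mu\|_2$. Thus

$$
|\operatorname{Tr}[(1+\Sigma)N_\mu]|\le2\sqrt{Kd}\,\|M_\mu\|_2 .
$$

Combining this with Eqs. (19) and (20), we obtain

$$
\sum_\mu|\mathbb Ef_\mu|^2\le\Big(2\sqrt{\frac Kd}+\frac{28}{\sqrt d}\Big)^2
=\frac{4K}d+O(d^{-1/2}).
\tag{21}
$$

Substituting Eqs. (18) and (21) into Eq. (15), with $s/d\le d^{-1/2}$, completes the proof. ∎

Any fixed positive fidelity therefore requires $m-O(1)$ qubits of communication, and LOCC reaches only $\Theta(2^{-m/2})$. For $K\ge\sqrt d$, no assisted cloning task in dimension $d$ has a best fidelity lower than that of Eq. (13) by more than a constant factor.

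Finally, we turn to the question in Ref. [4]. A catalysis of information is a deterministic transformation

$$
|\chi_i\rangle_A|\phi_i\rangle_B\longrightarrow|\chi_i\rangle_A|\omega_i\rangle_B .
$$

Alice must keep her state, and Bob's target need not be a copy of it. Teleporting a $d$-dimensional catalyst to Bob and back uses rank $d^2$. Both journeys can be necessary.

*Theorem 4* — For every $d\ge2$, there is a catalysis of information with a $d$-dimensional catalyst that cannot be performed with rank $K<d^2$. In particular, a qubit catalyst can require two EPR pairs.

*Proof.* Let $W_a$, $a\in\mathbb Z_d^2$, be the generalized Pauli operators, with $W_0=1$. Set

$$
U:=\sum_aW_a\otimes|a\rangle\langle a| .
$$

As inputs, take the states $|j\rangle|0\rangle$, which $U$ leaves fixed. For each $a\ne0$, also take the states $|\chi\rangle(|0\rangle+|a\rangle)/\sqrt2$, where $|\chi\rangle$ runs through an orthonormal eigenbasis of $W_a$. If $\lambda$ is the eigenvalue, then

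$$
U|\chi\rangle\frac{|0\rangle+|a\rangle}{\sqrt2}=|\chi\rangle\frac{|0\rangle+\lambda|a\rangle}{\sqrt2}.
$$

So $U$ performs a catalysis on these inputs, and they span the whole space.

The inputs are also irreducible. Each overlaps some $|j\rangle|0\rangle$, and an input built from an eigenvector of the cyclic shift overlaps all of them. By Lemma 1, every Kraus operator of a protocol for this catalysis is a multiple of $U$. The $W_a$ are linearly independent, so $U$ has operator Schmidt rank $d^2$. Hence $K\ge d^2$. ∎

These results sharpen the contrast between PNO and non-PNO sets drawn in Ref. [3]. With minimal supplementary states, classical communication gives nothing on any irreducible set: either Bob already holds a copy, or the parties must interact quantum mechanically. Jozsa's theorem says that only the first alternative occurs for PNO sets. With orthogonal pairs, the second can cost as much as sending the entire original, even when the parties accept failure or, up to a constant number of qubits, a poor copy.

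Three questions remain open. Theorem 1 does not classify nonminimal supplementary states, for which classical communication can help [2]. We have not determined whether some cloning task has LOCC fidelity of smaller order than $d^{-1/2}$. If each party must end with one copy, Theorem 2 and two teleportations place the worst-case rank for cloning between $d$ and $d^2$, and we do not know its exact value.

---

[1] W. K. Wootters and W. H. Zurek, Nature **299**, 802 (1982); H. P. Yuen, Phys. Lett. A **113**, 405 (1986).

[2] R. Jozsa, arXiv:quant-ph/0204153.

[3] K. Azuma, M. Koashi, H. Katsura, and N. Imoto, arXiv:quant-ph/0604009.

[4] K. Azuma, M. Koashi, and N. Imoto, arXiv:0804.2426.

[5] K. Azuma, J. Shimamura, M. Koashi, and N. Imoto, arXiv:quant-ph/0505207.

[6] C. H. Bennett *et al.*, Phys. Rev. Lett. **70**, 1895 (1993).

[7] E. M. Rains, IEEE Trans. Inf. Theory **47**, 2921 (2001).

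[8] M. Koashi and N. Imoto, Phys. Rev. Lett. **81**, 4264 (1998); Phys. Rev. A **66**, 022318 (2002).

[9] The classical round-robin construction gives such a square for every even $D$. Index rows and columns by $\mathbb Z_{D-1}\cup\{\infty\}$. Put $j+k$ at $(j,k)$ for distinct finite $j,k$, put $2j$ at $(j,\infty)$ and $(\infty,j)$, and put a new symbol on the diagonal. Since $D-1$ is odd, each row contains every symbol once. Then relabel so that the diagonal symbol is 0.

[10] D. Stahlke and R. B. Griffiths, Phys. Rev. A **84**, 032316 (2011), and references therein.

[11] L.-M. Duan and G.-C. Guo, Phys. Rev. Lett. **80**, 4999 (1998).

[12] A. M. Steane, Phys. Rev. Lett. **78**, 2252 (1997).
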